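\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{notations}[theorem]{Notations}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\sur}{\twoheadrightarrow}
\newcommand{\spec}[1]{\mathrm{Spec}(#1)}

\title{Set Theoretic Complete Intersections in Finite Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

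\begin{document}
\maketitle

\section{Introduction}

Let $X=\spec{A}$ be a smooth affine variety of dimension $d$ over an algebraically closed field. By a theorem of Murthy \cite{Mu2}, a projective $A$-module of rank $d$ has a free summand of rank one exactly when its top Chern class vanishes. The Homotopy Program of Nori, as described by Mandal and Mishra \cite{MM}, seeks obstructions of the same kind for ideals of smaller height $n$. The obstruction groups of \cite{MM, AF} are available when $2n\geq d+2$. The classical problems about equations of affine varieties carry no such restriction on $n$. We are concerned with the following one, which goes back to Murthy (see \cite{Mu1, Ly} for background).

\begin{question}\label{question}
Suppose $A=k[X_1,\ldots,X_d]$ is a polynomial ring over a field and $I$ is a local complete intersection ideal of height $n$. Are there $n$ elements which generate $I$ up to radical?
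\end{question}

The answer is affirmative for curves, by the work of Ferrand, Szpiro and Mohan Kumar (see \cite{Fe, Mk}). In positive characteristic, Cowsik and Nori \cite{CN} treated arbitrary curves. For surfaces over $\overline{\mathbb F}_p$, the answer is affirmative by Bloch, Murthy and Szpiro \cite{BMS} and Das \cite{D}; see \cite{MZ} for recent work in low dimensions. In arbitrary dimension, Boraty\'nski \cite{B} settled the case when $I/I^2$ is free. The question therefore asks for a nilpotent thickening of $V(I)$ with free conormal module of rank $n$. The Chern classes of $I/I^2$ stand in the way, and there are more of them as $\dim A/I$ grows.

We do not settle Question \ref{question}. We prove that the answer is affirmative, in every dimension and codimension and over every field, if the equations are allowed to be integral algebraic functions of $X_1,\ldots,X_d$.

\begin{theorem}\label{introPoly}
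Suppose $A$ is a polynomial ring over a field and $I$ is a local complete intersection ideal of height $n$. Then there are a domain $B\supseteq A$, finite over $A$, and elements $f_1,\ldots,f_n\in B$ such that
$$\sqrt{IB}=\sqrt{(f_1,\ldots,f_n)B}.$$
\end{theorem}

Equivalently, $I$ is generated up to radical by $n$ elements in the integral closure $A^+$ of $A$ in an algebraic closure of its fraction field. Note that the equations define the entire inverse image of $V(I)$, and nothing more.

On a general smooth affine variety there is exactly one obstruction. As in Murthy's theorem, it lies in a Chow group.

\begin{theorem}\label{introSmooth}
Suppose $X=\spec{A}$ is a smooth affine variety over a field and $Z=V(I)$ is a local complete intersection of codimension $n\geq 1$. If the class $[Z]\in CH^n(X)$ is torsion, then $I$ is generated up to radical by $n$ elements in a finite extension domain of $A$. If $Z$ is irreducible, the converse holds.
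\end{theorem}

Both results follow from Theorem \ref{main}, which only requires $I/I^2$ to be a quotient of a projective $A/I$-module of rank $n$. The central step is a statement about vector bundles.

\begin{theorem}\label{introBundle}
Suppose $X$ is a smooth affine scheme over an algebraically closed field, and $E$ is a vector bundle of rank $n\geq1$ such that $c_n(E)\in CH^n(X)$ is torsion. Then there are a finite surjective morphism $X'\to X$ and a finite flat $X'$-morphism
$$E\times_XX'\longrightarrow \BA^n\times X'$$
which vanishes exactly on the zero section.
\end{theorem}

Nothing is assumed about $c_1(E),\ldots,c_{n-1}(E)$, although a Chern class of infinite order remains of infinite order on every finite cover. We remove these classes by alternating finite covers with Ferrand's doubling. Neither operation suffices alone (see Remark \ref{needCover}).

The ideal theoretic companion of Question \ref{question} is Murthy's conjecture that $\mu(I)=\mu(I/I^2)$ for proper ideals $I$ of a polynomial ring, where $\mu$ denotes the minimal number of generators. Mohan Kumar \cite{Mk} proved this when $\mu(I/I^2)\geq \dim A/I+2$. The general proofs announced in 2016 were retracted (see \cite{MM, Ma}). Our tools also give the following.

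\begin{theorem}\label{introIdeal}
Suppose $I$ is a proper ideal of a polynomial ring $A$ over a field. Then $\mu(IB)\leq \mu(I/I^2)$ for some domain $B\supseteq A$, finite over $A$.
\end{theorem}

\begin{remark}
Finite covers do not remove the classical obstructions. The cohomological dimension of $X\setminus V(I)$ is unchanged by a finite cover \cite[\S 1]{H}. For example, two planes in $\BA^4$ meeting at a point need three equations in every finite cover of $\BA^4$.

Also, the radicals cannot be omitted in Theorem \ref{introPoly}. If $IB$ has $n$ generators, then they lift to elements of $I/I^2\otimes_AB$, and these form a basis by Krull's height theorem and Nakayama's Lemma. For smooth $V(I)$, this forces all Chern classes $c_i(I/I^2)$, $i\geq1$, to be torsion.
\end{remark}

\begin{remark}
We use several known ideas. The doubling of a local complete intersection is due to Ferrand \cite{Fe}. The passage from generators of $I/I^2$ to a section of a vector bundle is due to Boraty\'nski \cite{B}, and rests on Suslin's theorem \cite{Su}. The splitting of bundles on finite covers of affine schemes is in Gabber, Liu and Lorenzini \cite{GLL}. Section \ref{secSplit} is an application of the rational homotopy theory of Asok, Fasel and Hopkins \cite{AFH}. The main new step is Theorem \ref{lineBundle}, which is elementary.
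\end{remark}

Section \ref{secPrelim} collects facts about finite covers and cycle classes. In Section \ref{secFerrand} we treat bundles with a free summand, and in Section \ref{secSplit} we produce such a summand and prove Theorem \ref{introBundle}. The equations are constructed in Section \ref{secEq}. Appendix \ref{secApp} contains what we need from $\BA^1$-homotopy theory.

\section{Notations and Preliminaries}\label{secPrelim}

\begin{notations}\label{nota}
Unless stated otherwise, $k$ is an algebraically closed field. Schemes are of finite type over $k$, except for henselizations. Smooth schemes are equidimensional, but need not be connected. Vector bundles have constant rank and are identified with their total spaces. The pullback of a bundle is denoted by the same letter.
\begin{enumerate}
\item A \emph{finite cover} is a finite surjective morphism. Finite covers are stable under composition and base change.
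\item Suppose $Z$ is a closed subscheme of an affine scheme $X$. An \emph{\'etale neighborhood} of $Z$ is an affine \'etale morphism $V\to X$ such that $V\times_XZ\to Z$ is an isomorphism. It is then an isomorphism over every closed subscheme of $X$ with the same support as $Z$.
\item The henselization of $X$ along $Z$ is the filtered limit of the \'etale neighborhoods of $Z$. If $(R,\mathfrak a)$ is a henselian pair, then so is $(R/\mathfrak b,(\mathfrak a+\mathfrak b)/\mathfrak b)$ for any ideal $\mathfrak b$. Further, reduction modulo $\mathfrak a$ is a bijection on isomorphism classes of finitely generated projective modules. See \cite[Tags 0A02, 09XK, 0D4A]{St}.
\end{enumerate}
\end{notations}

A stronger form of the next lemma is in \cite{GLL}. We include a proof of the case that we need.

\begin{lemma}\label{split}
Any vector bundle $E$ on an affine scheme $X$ becomes a direct sum of line bundles on a finite cover of $X$.
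\end{lemma}
\begin{proof}
Embed the projective bundle of lines $\BP(E)$ in $\BP^M\times X$. Suppose $Y\subseteq\BP(E)$ is closed and all fibers of $Y\to X$ are nonempty, of pure dimension $j\geq1$. Fix $e>\dim X$. Vanishing on an irreducible projective variety of positive dimension imposes at least $e+1$ linear conditions on forms of degree $e$. By a dimension count, a general form of degree $e$ on $\BP^M$ vanishes on no component of any fiber of $Y$. It cuts out a closed subscheme whose fibers are nonempty, of pure dimension $j-1$.

Starting from $\BP(E)$, we arrive at a finite cover $Y\subseteq \BP(E)$ of $X$. On $Y$ the bundle $E$ has a line subbundle, which is a direct summand because $Y$ is affine. Now use induction on the rank.
\end{proof}

The following lemma passes from covers of an \'etale neighborhood to covers of the whole variety.

\begin{lemma}\label{extend}
Suppose $X$ is smooth and affine, $V\to X$ is affine and \'etale, and $V'\to V$ is a finite cover. Then there is a finite cover $X'\to X$ such that the projection $X'\times_XV\to V$ factors through $V'$.
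\end{lemma}
\begin{proof}
We can assume that $X$ is connected. For each component $V_j$ of $V$, choose a reduced irreducible component $V_j'$ of $V'$ which dominates it. Let $F$ be a finite normal extension of $k(X)$ in which all the fields $k(V_j')$ embed. Let $X'$ be the normalization of $X$ in $F$.

The scheme $X'\times_XV$ is \'etale over $X'$, hence normal. Each of its components $\Omega$ has function field $F$ and dominates some $V_j$. Since $F/k(X)$ is normal, the resulting embedding $k(V_j)\to F$ extends to $k(V_j')$. The ring $\CO(V_j')$ is integral over $\CO(V_j)$, so its image lies in $\CO(\Omega)$. This gives a $V$-morphism $\Omega\to V'$.
\end{proof}

Suppose $s$ is a section of a bundle $E$ of rank $n$ on a smooth scheme $V$ of dimension $d$, with zero scheme $Z$. Its localized top Chern class is the refined pullback of the zero section:
\begin{equation}\label{localized}
\BZ(s)=s^![0_E]=\{c(E_{|Z})\cap s(Z,V)\}_{d-n}\in CH_{d-n}(Z).
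\end{equation}
Here $s(Z,V)$ is the Segre class. The image of $\BZ(s)$ in $CH^n(V)$ is $c_n(E)$. See \cite[\S\S 6.1, 14.1]{Fu}.

\begin{definition}\label{class}
Suppose $X=\spec{A}$ is smooth of dimension $d$, over any field. Let $Z=V(I)$, and let $P$ be a projective $A/I$-module of rank $n\geq1$ which maps onto $I/I^2$. We denote by
$$e(I,P)\in CH^n(X)$$
the image of $\{c(P^*)\cap s(Z,X)\}_{d-n}$.
\end{definition}

This class commutes with flat pullback, since Segre classes do \cite[\S 4.2]{Fu}. If $I$ is a local complete intersection ideal of height $n$, then $e(I,I/I^2)=[Z]$.

\begin{lemma}\label{model}
In the situation of {\rm(\ref{class})}, there are an \'etale neighborhood $V$ of $Z$, a bundle $E$ on $V$ with $E_{|Z}\cong P^*$, and a section $s$ of $E$ with zero scheme $Z$. For any such $V,E,s$, the image of $\BZ(s)$ in $CH^n(X)$ is $e(I,P)$, and $c_n(E)$ is the pullback of $e(I,P)$ to $V$.
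\end{lemma}
\begin{proof}
By (\ref{nota}), $P$ lifts to a projective module $\widetilde P$ of rank $n$ on an \'etale neighborhood $V$. Lift $P\sur I/I^2$ to a map $\widetilde P\to I\CO(V)$. By Nakayama's Lemma, this map is onto after inverting an element of $1+I\CO(V)$. It is then the required section of $E=\widetilde P^*$. The other assertions follow from (\ref{localized}), because $V\times_XZ=Z$ and $s(Z,V)=s(Z,X)$.
\end{proof}

\section{Ferrand's Construction on Finite Covers}\label{secFerrand}

\begin{definition}\label{ferrand}
Suppose $E$ and $F$ are bundles on an affine scheme. An \emph{elementary Ferrand map} of degree $a\geq 1$ is a morphism
$$E\cong E'\oplus L\longrightarrow E'\oplus L^{\otimes a}\cong F,\qquad (x,y)\mapsto (x,y^{\otimes a}),$$
where $L$ is a line bundle and the two isomorphisms are linear. A \emph{Ferrand map} is a composition of elementary ones. Its degree is the product of their degrees.
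\end{definition}

For $a=2$, the inverse image of the zero section is a double structure in the sense of \cite{Fe}. Ferrand maps are stable under base change and under direct sum with the identity of another bundle.

\begin{lemma}\label{basic}
Ferrand maps have the following properties.
\begin{enumerate}
\item A Ferrand map is finite, flat and surjective, and vanishes exactly on the zero section.
\item Suppose $\varphi:E\to F$ is a Ferrand map of degree $\delta$ on a smooth scheme, and $s$ is a section of $E$. Then $\BZ(\varphi\circ s)=\delta\,\BZ(s)$ in the Chow group of the common zero set.
\item Suppose $(R,\mathfrak a)$ is a henselian pair and $E,F$ are bundles over $R$. If there is a Ferrand map $E\to F$ over $R/\mathfrak a$, then there is one of the same degree over $R$.
\end{enumerate}
\end{lemma}
\begin{proof}
Locally, an elementary Ferrand map raises one coordinate to a power. This gives (1), and shows that $\varphi^*[0_F]=\delta[0_E]$ as cycles. Then (2) follows from the functoriality of refined pullbacks \cite[\S 6.6]{Fu}. The existence of a Ferrand map amounts to the existence of finitely many bundles $E_i',L_i$ and isomorphisms
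$$E\cong E_1'\oplus L_1,\qquad E_i'\oplus L_i^{\otimes a_i}\cong E_{i+1}'\oplus L_{i+1},\qquad E_r'\oplus L_r^{\otimes a_r}\cong F.$$
So (3) follows from (\ref{nota}).
\end{proof}

Since only finitely many data are involved, a Ferrand map over a filtered colimit of rings is defined at a finite stage.

\begin{lemma}\label{disjoint}
Suppose $M,N$ are line bundles on an affine scheme, and have sections $h$ and $e$, respectively, with no common zero. Then, for all integers $a\geq1$ and $b$,
$$M^{\otimes a}\oplus N^{\otimes b}\cong (M^{\otimes a}\otimes N^{\otimes b})\oplus\CO.$$
\end{lemma}
\begin{proof}
The section $e$ trivializes $N$ on the zero scheme $V(h)$. Hence $N^{\otimes b}$ is trivial on $V(h)$, whatever the sign of $b$. Since the scheme is affine, a generator lifts to a global section $\tau$ of $N^{\otimes b}$. The section $(h^{\otimes a},\tau)$ has no zero. It splits off a trivial summand, whose complement is isomorphic to the determinant.
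\end{proof}

The following is the key result of this article. It involves no condition on the dimension of $X$ or on $c_1(L)$.

\begin{theorem}\label{lineBundle}
Suppose $L$ is a line bundle on an affine scheme $X$. Then there is a Ferrand map $L\oplus\CO\to\CO^2$ on a finite cover of $X$.
\end{theorem}
\begin{proof}
Suppose $L$ is generated by $r+1$ sections. We use induction on $r$. If $r=0$, then $L$ is trivial. Let $r\geq1$, and let $X\to\BP^r$ be the morphism given by the sections.

Let $Y\subseteq\BP^r\times\BP^{r-1}$ be the blowup of $\BP^r$ at a point, with exceptional divisor $D$ and projection $\rho:Y\to\BP^{r-1}$. Let $H\subseteq Y$ be the inverse image of a hyperplane which misses the point. Then
$$H\cap D=\emptyset,\qquad \CO(H-D)\cong\rho^*\CO(1).$$
The line bundle $\CO(2H-D)$ is the restriction of $\CO(1,1)$, so it is very ample. Since $\dim Y=r$, it has $r+1$ sections without a common zero. They define a finite surjective morphism
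$$g:Y\longrightarrow\BP^r\qquad{\rm with}\qquad g^*\CO(1)\cong\CO(2H-D).$$

Let $X'=X\times_{\BP^r}Y$, where the fiber product is formed with $g$ (and not with the blowdown). This is a finite cover of $X$, and so it is affine. Let $M$ and $N$ be the pullbacks to $X'$ of $\CO(H)$ and $\CO(D)$. They have sections with no common zero, and $L\cong M^{\otimes2}\otimes N^{-1}$ on $X'$. Put $L'=(M\otimes N^{-1})^{\otimes2}$. Two applications of Lemma \ref{disjoint} give an elementary Ferrand map
$$L\oplus\CO\;\cong\; M^{\otimes2}\oplus N^{-1}\;\longrightarrow\; M^{\otimes2}\oplus N^{\otimes(-2)}\;\cong\; L'\oplus\CO$$
on $X'$. The bundle $M\otimes N^{-1}$ is a pullback of $\CO_{\BP^{r-1}}(1)$, so it is generated by $r$ sections. Their squares generate $L'$. By induction, there is a Ferrand map $L'\oplus\CO\to\CO^2$ on a finite cover of $X'$. We compose the two maps.
\end{proof}

\begin{corollary}\label{summand}
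Suppose $E'$ is a bundle of rank $n-1$ on an affine scheme $X$. Then there is a Ferrand map $E'\oplus\CO\to\CO^n$ on a finite cover of $X$.
\end{corollary}
\begin{proof}
By Lemma \ref{split}, we can assume $E'=L_1\oplus\cdots\oplus L_{n-1}$. Apply Theorem \ref{lineBundle} to each $L_i$ in turn, together with a trivial summand.
\end{proof}

\begin{remark}\label{needCover}
The cover in Theorem \ref{lineBundle} cannot be omitted. Let $X$ be an affine torsor under a vector bundle on $\BP^r$, with $r\geq2$, and let $L=\CO(1)$. Then $CH^*(X)=\BZ[h]/(h^{r+1})$. If a sum of two line bundles has total Chern class $1+ah$, then these line bundles are $\CO(a)$ and $\CO$. So the target of any Ferrand map from $L\oplus\CO$ on $X$ has total Chern class $1+ah$ with $a>0$.
\end{remark}

\section{A Version of Murthy's Splitting Theorem}\label{secSplit}

In this section we produce the trivial summand required by Corollary \ref{summand}. We use the notations and the results (H1)--(H3) of Appendix \ref{secApp}.

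\begin{proposition}\label{powers}
Suppose $L_1,\ldots,L_n$ are line bundles on a smooth affine scheme $X$, and $c_1(L_1)\cdots c_1(L_n)\in CH^n(X)$ is torsion. Then
$$E_m:=L_1^{\otimes m}\oplus\cdots\oplus L_n^{\otimes m}$$
has a nowhere vanishing section for some $m\geq1$.
\end{proposition}
\begin{proof}
If the assertion holds for $m$, it holds for all multiples of $m$. So we can assume that $X$ is connected. The case $n=1$ is clear, and we assume $n\geq2$. Let $S_m$ be the complement of the zero section in $E_m$. Put $c=(n-1)!$, $m_0=1$ and $m_i=ic\,m_{i-1}$. Raising all coordinates to the power $ic$ gives a sequence of $X$-morphisms
\begin{equation}\label{tower}
S_{m_0}\longrightarrow S_{m_1}\longrightarrow S_{m_2}\longrightarrow\cdots.
\end{equation}
Let $\CS$ be its homotopy colimit in $\HH(X)$.

\smallskip\noindent{\bf Step 1.} We construct a map $\Theta:\CS\to K_X$. Since $c_n(E_m)$ is torsion, the Gysin sequence gives an exact sequence
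$$0\longrightarrow H^{2n-1}(X,\BQ(n))\longrightarrow H^{2n-1}(S_m,\BQ(n))\stackrel{\partial}{\longrightarrow}\BQ\longrightarrow0.$$
Here $\BQ$ is spanned by the class of the zero section of $E_m$. Pullback along the power map $S_m\to S_{mr}$ is the identity on the left term, and is multiplication by $r^n$ on the right term. So it is bijective on the middle term. Hence there are classes
$$\theta_i\in H^{2n-1}(S_{m_i},\BQ(n)),\qquad \partial\theta_i=m_i^{-n},$$
which are compatible with (\ref{tower}). Choose a map $\Theta:\CS\to K_X$ which restricts to $\theta_i$ for each $i$.

\smallskip\noindent{\bf Step 2.} We prove that $\Theta$ is an equivalence. This can be checked on a Zariski open cover of $X$. Let $U$ be a nonempty open subset on which all $L_j$ are trivial. Over $U$, the sequence (\ref{tower}) is the product of $U$ with the sequence of Lemma \ref{telescope}. Further,
$$\theta_i=\beta+m_i^{-n}u\qquad{\rm on}\quad U\times S,$$
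where $\beta\in H^{2n-1}(U,\BQ(n))$ is the restriction of $\Theta$ to the base point. Translation by $\beta$ is an equivalence of $K_U$. So we can assume that $\beta=0$ and that $\Theta$ is pointed.

By (H3), each $\theta_i$ now induces isomorphisms $\pi_j(S)\otimes\BQ\to\pi_j(K)$ for $j\geq1$. By Lemma \ref{telescope}, over $U$ we have
$$\pi_j(\CS)=\varinjlim\pi_j(S)=\varinjlim\,(\pi_j(S)\otimes\BQ).$$
Thus $\Theta$ is a map of connected spaces which is an isomorphism on all homotopy sheaves. So it is an equivalence.

\smallskip\noindent{\bf Step 3.} The space $K_X$ has the zero section. By Step 2, $\CS$ has a section in $\HH(X)$. By compactness, this section factors through some $S_m$. Therefore the projection $S_m\to X$ has a right inverse in $\HH(k)$.

The scheme $\{(x,\xi)\in E_m\oplus E_m^*:\xi(x)=1\}$ is an affine bundle over $S_m$, and on it $E_m$ has a trivial summand of rank one. It follows that the classifying map $X\to BGL_n$ of $E_m$ factors through $BGL_{n-1}$ in $\HH(k)$. By (H1), we have $E_m\cong E'\oplus\CO$ for a bundle $E'$ on $X$.
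\end{proof}

\begin{corollary}\label{section}
Suppose $E$ is a bundle of rank $n\geq1$ on a smooth affine scheme $X$, and $c_n(E)$ is torsion. Then $E\cong E'\oplus\CO$ on a finite cover of $X$.
\end{corollary}
\begin{proof}
Let $W\to X$ be the scheme of ordered decompositions of $E$ into $n$ lines. This is a Zariski locally trivial bundle with fiber $GL_n/\mathbb G_m^n$, so $W$ is smooth and affine. On $W$ we have $E=L_1\oplus\cdots\oplus L_n$. By Proposition \ref{powers}, some $E_m$ has a nowhere vanishing section $\sigma:W\to E_m$. The power map $E\to E_m$ is finite and surjective. Its base change along $\sigma$ is a finite cover $W'\to W$, on which $E$ has a nowhere vanishing section.

By Lemma \ref{split}, some finite cover $X_1\to X$ factors through $W$. Then $X_1\times_WW'$ is a finite cover of $X$ with the required property.
\end{proof}

Corollaries \ref{section} and \ref{summand} together give the following. By Lemma \ref{basic}(1), it contains Theorem \ref{introBundle}.

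\begin{theorem}\label{bundle}
Suppose $E$ is a bundle of rank $n\geq1$ on a smooth affine scheme $X$, and $c_n(E)$ is torsion. Then there is a Ferrand map $E\to\CO^n$ on a finite cover of $X$. \qed
\end{theorem}

\section{The Equations}\label{secEq}

We apply Theorem \ref{bundle} twice. The first application gives equations near $Z$, and the second gives global ones. They are linked by the construction of Boraty\'nski \cite{B}, which we recall.

\begin{construction}\label{bora}
Suppose $R$ is a commutative ring, $f=(f_1,\ldots,f_n)\in R^n$, and $t\in R$ satisfies $t(1-t)\in(f_1,\ldots,f_n)$. Put $c=(n-1)!$. The row $f$ is unimodular over $R_{t(1-t)}$. By Suslin's theorem \cite{Su}, $(f_1^c,f_2,\ldots,f_n)$ is therefore the first row of an invertible matrix over that ring. Use this matrix to patch the trivial bundles on $D(t)$ and $D(1-t)$. We obtain a bundle $G$ of rank $n$ on $\spec{R}$, with a section $\sigma$ given by
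$$\sigma=(1,0,\ldots,0)\ \ {\rm on}\ D(t),\qquad \sigma=(f_1^c,f_2,\ldots,f_n)\ \ {\rm on}\ D(1-t).$$
\end{construction}

\begin{theorem}\label{main}
Suppose $A$ is a smooth affine domain over an arbitrary field $k$, and $I$ is an ideal of $A$. Let $P$ be a projective $A/I$-module of rank $n\geq1$ which maps onto $I/I^2$. Assume that $e(I,P)$ is torsion. Then there are a domain $B\supseteq A$, finite over $A$, and elements $F_1,\ldots,F_n\in B$ such that $\sqrt{IB}=\sqrt{(F_1,\ldots,F_n)B}$.
\end{theorem}
\begin{proof}
Write $X=\spec{A}$ and $Z=V(I)$. In Steps 1--3, $k$ is algebraically closed and $X$ is allowed to be disconnected. We prove:
\begin{itemize}
\item[$(*)$] On some finite cover of $X$, the inverse image of $Z$ is the zero set of $n$ functions.
\end{itemize}

\noindent{\bf Step 1.} We reduce to the case when there is a Ferrand map $P^*\to\CO^n$ on $Z$.

Choose $V,E,s$ as in Lemma \ref{model}. Then $c_n(E)$ is torsion. By Theorem \ref{bundle}, there is a Ferrand map $E\to\CO^n$ on a finite cover of $V$. By Lemma \ref{extend}, there is such a map on $X'\times_XV$, for some finite cover $X'\to X$. It restricts to a Ferrand map $P^*\to\CO^n$ on $Z':=X'\times_XZ$.

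The scheme $X'$ may be singular, so we replace it by a smooth neighborhood. Embed $X'$ as a closed subscheme of $X\times\BA^l$, and let $T$ be the henselization of $X\times\BA^l$ along $X'$. By (\ref{nota}), $T\times_XZ$ is henselian along $Z'$. By Lemma \ref{basic}(3), there is a Ferrand map $P^*\to\CO^n$ on $T\times_XZ$. It is defined on $W\times_XZ$, for some \'etale neighborhood $W$ of $X'$ in $X\times\BA^l$.

Now $W$ is affine and smooth over $X$. The class (\ref{class}) of $W\times_XZ$ is the pullback of $e(I,P)$, so it is torsion. Suppose $(*)$ holds for $W\times_XZ\subseteq W$, with a finite cover $W'\to W$. Then it holds for $Z\subseteq X$, with the finite cover $X'\times_WW'\to X$. So we can replace $X$ by $W$.

\smallskip\noindent{\bf Step 2.} We construct an ideal $J\subseteq A$ such that $\sqrt J=\sqrt I$, the module $J/J^2$ has $n$ generators, and $e(J,(A/J)^n)$ is torsion.

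Choose $V,E,s$ as in Lemma \ref{model}, for the new $X$. By Step 1 and Lemma \ref{basic}(3), after refining $V$ there is a Ferrand map $\varphi:E\to\CO^n$ on $V$. Let $\delta$ be its degree. The zero scheme of $\varphi\circ s$ has the same support as $Z$. So it is the inverse image of a closed subscheme $V(J)\subseteq X$, and $V$ is an \'etale neighborhood of $V(J^2)$. Hence the $n$ components of $\varphi\circ s$ generate $J/J^2$. By Lemmas \ref{model} and \ref{basic}(2),
$$e(J,(A/J)^n)=\delta\, e(I,P).$$

\noindent{\bf Step 3.} We prove $(*)$. Let $f_1,\ldots,f_n\in J$ generate $J/J^2$. By Nakayama's Lemma, there is $t\in J$ with $(1-t)J\subseteq(f_1,\ldots,f_n)$. Then $D(1-t)$ is a neighborhood of $V(J)$ on which the $f_i$ generate $J$. Construction \ref{bora} gives a bundle $G$ of rank $n$ on $X$, with a section $\sigma$ whose zero set is $Z$. On $D(1-t)$, the section $\sigma$ is obtained from $(f_1,\ldots,f_n)$ by a Ferrand map of degree $(n-1)!$. So Lemmas \ref{model} and \ref{basic}(2) give
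$$c_n(G)=(n-1)!\;e(J,(A/J)^n),$$
which is torsion. By Theorem \ref{bundle}, there is a Ferrand map $\psi:G\to\CO^n$ on a finite cover of $X$. The $n$ components of $\psi\circ\sigma$ vanish simultaneously exactly on the inverse image of $Z$.

\smallskip\noindent{\bf Step 4.} Let $k$ be arbitrary. Apply $(*)$ to $A\otimes_k\bar k$. We obtain an integral $A$-algebra $C$, with $\spec{C}\to X$ surjective, in which $I$ is generated up to radical by elements $F_1,\ldots,F_n$. After dividing by a prime lying over $0$, we can assume that $C$ is a domain containing $A$. The equality of the two radicals is expressed by finitely many identities in $C$. Let $B$ be the $A$-subalgebra generated by the $F_i$ and the coefficients in these identities.
\end{proof}

\begin{proof}[Proof of Theorems \ref{introPoly} and \ref{introSmooth}]
Take $P=I/I^2$ in Theorem \ref{main}, so that $e(I,P)=[Z]$. This proves the first assertion of Theorem \ref{introSmooth}. It also proves Theorem \ref{introPoly}, because $CH^n(\BA^d)=0$ for $n\geq1$, and the case $n=0$ is trivial.

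For the converse, let $Z$ be irreducible and $d=\dim X$. Suppose $\pi:X'\to X$ is a finite cover, with $X'$ integral, and $\pi^{-1}(Z)$ is the zero set of $n$ functions. Then $\pi^{-1}(Z)$ has pure dimension $d-n$. By \cite[Proposition 14.1]{Fu}, a combination of its components with positive coefficients represents $c_n(\CO^n)\cap[X']=0$. The pushforward of this cycle is a positive multiple of $[Z_{\rm red}]$. Hence $[Z]$ is torsion.
\end{proof}

\begin{remark}
What remains of Question \ref{question} is a problem of descent: does a local complete intersection which is defined by $n$ equations in a finite cover have $n$ equations over $A$ itself? For $n=1$ one takes the norm. Our method gives no substitute for the norm when $n\geq2$.
\end{remark}

\subsection{The Ideal Theoretic Case}

Theorem \ref{introIdeal} uses Section \ref{secSplit} through the following lemma.

\begin{lemma}\label{free}
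Suppose $G$ is a bundle of rank $n$ on an affine scheme $Y$, and $[G]-n$ is torsion in $K_0(Y)$. Then $G$ is trivial on a finite cover of $Y$.
\end{lemma}
\begin{proof}
We can assume $n\geq1$. By hypothesis, $G^{\oplus a}\oplus\CO^b$ is trivial for some $a\geq1$ and $b\geq0$. Embed $Y$ in an affine space. By (\ref{nota}), $G$ extends to an \'etale neighborhood $W$ of $Y$, on which the same relation holds. The scheme $W$ is smooth, and $c_n(G)$ is torsion on it. By Corollary \ref{section}, $G\cong G'\oplus\CO$ on a finite cover of $W$, hence on a finite cover of $Y$. Apply induction on the rank to $G'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{introIdeal}]
Suppose $f_1,\ldots,f_n\in I$ generate $I/I^2$. We show that $I$ has $n$ generators on a finite cover. As in Step 4 above, we can assume that $k$ is algebraically closed, and the cover need not be irreducible. If $n=0$ then $I=0$, so let $n\geq1$. Choose $t\in I$ with $(1-t)I\subseteq(f_1,\ldots,f_n)$.

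For any data $(f,t)$ as in (\ref{bora}), let $\kappa(f,t)\in K_0(R)$ be the class of the perfect complex which is the Koszul complex of $f$ on $D(1-t)$ and is zero on $D(t)$. This class has rank zero and commutes with base change. Replacing $f_1$ by $f_1^a$ multiplies it by $a$.

The universal such data $(x,z)$ live on the smooth quadric
$$Q_{2n}=\Big\{\textstyle\sum_{i=1}^n x_iy_i=z(1-z)\Big\}.$$
The locus $x=0$ is the disjoint union of the two affine spaces $x=z=0$ and $x=1-z=0$. The classes of their structure sheaves add up to zero, and the first is $\kappa(x,z)$. The complement is an affine bundle over $(\BA^n\setminus0)\times\BA^1$, so its $K_0$ is $\BZ$. By localization, $\kappa(x,z)$ generates the classes of rank zero in $K_0(Q_{2n})$.

Put $c=(n-1)!$ and $A_1=A[w]/(w^c-f_1)$. The data $f'=(w,f_2,\ldots,f_n)$ and $t$ are induced by a morphism $\spec{A_1}\to Q_{2n}$. Apply Construction \ref{bora} on $Q_{2n}$ and pull back. We obtain a bundle $G$ of rank $n$ over $A_1$, with a section which has no zero on $D(t)$ and equals $(f_1,\ldots,f_n)$ on $D(1-t)$. In other words, there is a surjection $G^*\sur IA_1$.

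The class $[G]-n$ is a multiple of $\kappa(f',t)$. Also $c\,\kappa(f',t)=\kappa(f,t)$, which is zero because it comes from a class of rank zero in $K_0(A)=\BZ$. By Lemma \ref{free}, $G$ is trivial on a finite cover of $\spec{A_1}$. On that cover, $I$ has $n$ generators.
\end{proof}

\appendix
\section{Preliminaries on $\BA^1$-Homotopy}\label{secApp}

Let $k$ be algebraically closed and $n\geq2$. For a smooth scheme $X$, let $\HH(X)$ be the $\BA^1$-homotopy category of spaces over $X$ \cite{MV}. Restriction to smooth $X$-schemes gives a functor $\HH(k)\to\HH(X)$, which commutes with $\BA^1$-localization. Its left adjoint sends a smooth $X$-scheme to the underlying $k$-scheme. Nisnevich excision and $\BA^1$-invariance are preserved by filtered colimits of presheaves. So smooth schemes are compact objects, and the $\BA^1$-homotopy sheaves $\pi_j$ commute with filtered homotopy colimits.

Write $S=\BA^n\setminus0$, with base point $(1,0,\ldots,0)$. It is equivalent to the suspension $\Sigma^{n-1}\mathbb G_m^{\wedge n}$. Let $K=K(\BQ(n),2n-1)$ be the space which represents the motivic cohomology group $H^{2n-1}(-,\BQ(n))$, and let $K_X$ be its restriction to $\HH(X)$. Both $S$ and $K$ are connected. The residue at the origin identifies $H^{2n-1}(S,\BZ(n))$ with $\BZ$, and we let $u$ be the class of residue $1$. The \emph{degree} of a self-map of $S$ is the integer by which it multiplies $u$. For example, $(x_1^{a_1},\ldots,x_n^{a_n})$ has degree $a_1\cdots a_n$.

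We use the following three theorems.
\begin{itemize}
\item[(H1)] (Morel; Asok, Hoyois and Wendt \cite{AHW}.) For a smooth affine scheme $X$, the natural map from the set of isomorphism classes of bundles of rank $r$ on $X$ to the set of maps $X\to BGL_r$ in $\HH(k)$ is a bijection.
\item[(H2)] (Morel \cite[\S\S 6.3, 7.3]{Mo}.) The group of pointed homotopy classes of self-maps of $S$ is the Grothendieck--Witt group $GW(k)$. Since $k$ is algebraically closed, this group is $\BZ$. So a pointed self-map of $S$ is determined by its degree.
\item[(H3)] (Asok, Fasel and Hopkins \cite[\S 5]{AFH}.) Over a field in which $-1$ is a sum of squares, $u:S\to K(\BZ(n),2n-1)$ is a rational $\BA^1$-equivalence. Thus $u$ induces isomorphisms $\pi_j(S)\otimes\BQ\to\pi_j(K)$ for all $j\geq1$.
\end{itemize}
The sheaf $\pi_1(S)$ is abelian, because $S$ is simply connected for $n\geq3$ and is equivalent to $SL_2$ for $n=2$.

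\begin{lemma}\label{telescope}
Let $p_r:S\to S$ be the map $(x_1^r,\ldots,x_n^r)$, and let $c=(n-1)!$. For $j\geq1$, the colimit of the sheaves $\pi_j(S)$ along
$$S\stackrel{p_c}{\longrightarrow}S\stackrel{p_{2c}}{\longrightarrow}S\stackrel{p_{3c}}{\longrightarrow}\cdots$$
is a sheaf of $\BQ$-vector spaces.
\end{lemma}
\begin{proof}
The quadric $\sum x_iy_i=1$ is an affine bundle over $S$. On it, by Suslin's theorem \cite{Su}, $(x_1^c,x_2,\ldots,x_n)$ is the first row of a matrix of determinant one. Multiplying by a constant matrix, we can assume that this matrix is the identity at the base point. We obtain a pointed map $\alpha:S\to SL_n$ in the homotopy category. If $q:SL_n\to S$ is the first row map, then $q\alpha$ has degree $c$.

Let $\alpha^r$ be the composition of $\alpha$ with the $r$-th power map of $SL_n$. Since $S$ is a suspension, $[\alpha^r]=r[\alpha]$ in the group of pointed homotopy classes. So $q\alpha^r$ has degree $rc$. The $r$-th power map of $SL_n$ is multiplication by $r$ on $\pi_j$. By (H2), every pointed self-map of $S$ of degree $rc$ therefore acts on $\pi_j(S)$ as $r\cdot(q\alpha)_*$.

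The map $p_{ic}$ has degree $r_ic$, where $r_i=i^nc^{n-1}$. So the transition maps are $r_i\cdot(q\alpha)_*$. Every positive integer divides infinitely many of the $r_i$. Hence the colimit is uniquely divisible.
\end{proof}

\end{document}
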